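\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{propos}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\disc}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Multi-orbital frames through an interpolation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cabrelli, Molter and Su\'arez that describes the normal operators $A$ and the vectors $a^1,\ldots,a^m$ for which
$$\{A^na^i:\ n\ge 0,\ 1\le i\le m\}$$
is a frame. The lower frame bound comes from one explicit interpolating function, estimated pointwise on the circle. The proof uses no interpolation theorem and no decomposition of the spectrum, and the resulting bound does not depend on $m$.
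\end{abstract}

\maketitle

\section{Introduction}

The orbit $\{A^nf\}_{n\ge0}$ of a bounded operator on a Hilbert space is a frame when every vector $x$ can be stably recovered from the numbers $\la A^{*n}x,f\ra$. These are the readings of one sensor while $x$ evolves in time. Several sensors lead to the same question for a finite union of orbits.

For a diagonal operator and one orbit the answer was found in \cite{acmt}: the eigenvalues $\lambda_j$ must form an interpolating sequence in the unit disk $\disc$, and the coordinates of $f$ must have size $(1-|\lambda_j|^2)^{1/2}$. In \cite{accmp} the case of a normal operator was reduced to the diagonal one, and in \cite{cmpp} a first characterization was obtained for $m$ orbits.

In \cite{cms} Cabrelli, Molter and Su\'arez gave a geometric characterization. The generators attach a unit vector $\alpha_j\in\C^m$ to each eigenvalue $\lambda_j$. Besides a size condition and a Carleson measure condition, the frame property amounts to the uniform linear independence of the vectors attached to nearby eigenvalues. The hard part is sufficiency. Their proof sorts the eigenvalues into clusters at several scales, isolates each scale with a Toeplitz operator, and compares it with an interpolating sequence. The comparison needs the Shapiro--Shields theorem \cite{shsh} and a Bessel estimate for differences of reproducing kernels.

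Two other routes to closely related criteria are known. In \cite{gp} a condition on angles between vector-valued kernels is deduced from the interpolation theorems of \cite{jz} and \cite{jpp}, the second of which rests on Blaschke--Potapov products. In \cite{wu} the lower bound is localized to the finite clusters of a decomposition due to Hartmann.

Here we prove the theorem of \cite{cms} directly, without forming clusters. Each eigenvalue is treated alone: a constant vector separates it from the nearby eigenvalues, and a finite scalar Blaschke product separates it from the remaining ones. After multiplication by a squared kernel, these functions can be summed with the triangle inequality on the circle. This gives the interpolating function \eqref{formula}, and the lower frame bound follows from the Cauchy--Schwarz inequality.

The reduction to kernels in Section~\ref{sec2} and the idea of the necessity proof are those of \cite{cms}. Sums of Blaschke products times powers of kernels are a classical device in scalar interpolation (see \cite{shsh}, \cite{jones} and \cite{ss}). What we add is that constant dual vectors can be inserted in such a sum, and that this replaces the whole sufficiency argument. The same pointwise estimate also gives, in a few lines, the other main result of \cite{cms}, on differences of kernels (Theorem~\ref{difference}).

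\subsection{The Hardy space and its reproducing kernels}

Let $H^2$ be the Hardy space of $\disc$. Its norm is both the $\ell^2$ norm of the Taylor coefficients and the $L^2$ norm on $\partial\disc$ for normalized arc length. For $\lambda\in\disc$ put
$$
K_\lambda(z)=\frac{1}{1-\ov\lambda z},\qquad
k_\lambda=(1-|\lambda|^2)^{\frac12}K_\lambda,\qquad
\varphi_\lambda(z)=\frac{\lambda-z}{1-\ov\lambda z}.
$$
Then $\la f,K_\lambda\ra=f(\lambda)$ and $\|k_\lambda\|=1$. The map $\varphi_\lambda$ is its own inverse and has modulus $1$ on $\partial\disc$. The pseudo-hyperbolic distance is $\rho(v,w)=|\varphi_v(w)|$. Direct computation gives
\begin{equation}\label{angle}
1-\rho(v,w)^2=\frac{(1-|v|^2)(1-|w|^2)}{|1-\ov vw|^2}=|\la k_v,k_w\ra|^2
\end{equation}
and
\begin{equation}\label{poisson}
|k_\lambda(z)|^2=2\re K_\lambda(z)-1\qquad (|z|=1).
\end{equation}

We write $|\cdot|$ for the Euclidean norm of $\C^m$, and $H^2(\C^m)$ for the orthogonal sum of $m$ copies of $H^2$. For $F\in H^2(\C^m)$ and $\alpha\in\C^m$,
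\begin{equation}\label{repro}
\la F,k_\lambda\alpha\ra=(1-|\lambda|^2)^{\frac12}\la F(\lambda),\alpha\ra .
\end{equation}

A sequence $\{f_j\}$ in a Hilbert space is Bessel with bound $B$ if $\sum|\la f,f_j\ra|^2\le B^2\|f\|^2$ for all $f$. By taking adjoints, this is the same as $\|\sum c_jf_j\|\le B\|c\|$ for all finitely supported $c$, where $\|c\|$ is the $\ell^2$ norm. A Bessel sequence is a frame if $\sum|\la f,f_j\ra|^2\ge D^2\|f\|^2$ for all $f$ and some $D>0$. It is a Riesz sequence if $\|\sum c_jf_j\|\ge D\|c\|$ for all $c$ and some $D>0$. By continuity, these lower bounds need only be checked on a dense subspace.

\section{Reduction to kernels and necessary conditions}\label{sec2}

Suppose that $A$ is a bounded normal operator and that
$$\mathcal F=\{A^na^i:\ n\ge0,\ 1\le i\le m\}$$
is a frame. Then $A$ is diagonalizable \cite[Thm.~5.6]{accmp}. We include the short argument. The lower frame inequality for $A^{*N}x$ bounds $\|A^{*N}x\|^2$ by a multiple of $\sum_{n\ge N}\sum_i|\la x,A^na^i\ra|^2$, which tends to $0$. So the spectral measure of $A$ is carried by $\disc$. Let $P$ be the spectral projection of $\{|z|\le r\}$, where $r<1$. Adding the lower frame inequality over an orthonormal basis of the range of $P$, we bound the rank of $P$ by a multiple of
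$$\sum_{n,i}\|PA^na^i\|^2\le\sum_{n,i}r^{2n}\|a^i\|^2<\infty.$$
Thus these ranges are finite dimensional reducing subspaces with dense union, and $A$ has an orthonormal basis of eigenvectors.

From now on $Ae_j=\lambda_je_j$ on $\ell^2(J)$, where $J$ is finite or $J=\mathbb N$. Repeated eigenvalues are allowed. If $\mathcal F$ is a frame, the numbers
$$\sum_{n,i}|\la e_j,A^na^i\ra|^2=\sum_{i=1}^m|a^i_j|^2\sum_{n\ge0}|\lambda_j|^{2n}$$
lie between two positive constants. Hence $\lambda_j\in\disc$ and
\begin{equation}\label{size}
a^i_j=d_j\,\ov{\alpha^i_j}\,(1-|\lambda_j|^2)^{\frac12},
\qquad 0<\inf_j d_j\le\sup_j d_j<\infty,
\end{equation}
where each $\alpha_j=(\alpha^1_j,\ldots,\alpha^m_j)$ is a unit vector of $\C^m$. We abbreviate
$$s_j=(1-|\lambda_j|^2)^{\frac12},\qquad k_j=k_{\lambda_j},\qquad \rho_{jl}=\rho(\lambda_j,\lambda_l).$$

Assume \eqref{size} and let $c$ be finitely supported. Then $\la c,A^na^i\ra=\sum_jd_jc_j\alpha^i_js_j\ov\lambda_j^{\,n}$ is the $n$-th Taylor coefficient of $\sum_jd_jc_j\alpha^i_jk_j$, so
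\begin{equation}\label{parseval}
\sum_{n,i}|\la c,A^na^i\ra|^2=\Big\|\sum_jd_jc_j\,k_j\alpha_j\Big\|^2_{H^2(\C^m)} .
\end{equation}
An upper frame bound passes from such $c$ to all of $\ell^2(J)$ by Fatou's lemma. Therefore $\mathcal F$ is a frame if and only if the $\lambda_j$ lie in $\disc$, \eqref{size} holds, and $\{k_j\alpha_j\}$ is a Riesz sequence in $H^2(\C^m)$.

\subsection{The Carleson condition and the local conditions}

The measure $\mu=\sum_js_j^2\delta_{\lambda_j}$ is Carleson with constant $C$ if
$$\int|f|^2d\mu=\sum_j|\la f,k_j\ra|^2\le C^2\|f\|^2\qquad(f\in H^2).$$
We use this in two ways. Taking adjoints gives
\begin{equation}\label{upper}
\Big\|\sum_jc_jk_j\Big\|\le C\|c\|,
\end{equation}
and taking $f=k_j$ gives, by \eqref{angle},
\begin{equation}\label{count}
\sum_l(1-\rho_{jl}^2)\le C^2\qquad(j\in J).
\end{equation}

\begin{propos}\label{bessel}
The sequence $\{k_j\alpha_j\}$ is Bessel if and only if $\mu$ is Carleson. A Carleson constant $C$ for $\mu$ is also a Bessel bound.
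\end{propos}

\begin{proof}
If $\mu$ is Carleson, \eqref{repro} gives
$\sum_j|\la F,k_j\alpha_j\ra|^2\le\int|F|^2d\mu\le C^2\|F\|^2$.
Conversely, let $B$ be a Bessel bound and $f\in H^2$. Testing on the function that has $f$ in coordinate $i$ and $0$ elsewhere, we get
$\sum_j|\alpha^i_j|^2|\la f,k_j\ra|^2\le B^2\|f\|^2$.
The sum over $i$ reads $\int|f|^2d\mu\le mB^2\|f\|^2$.
\end{proof}

It remains to decide when the lower Riesz bound holds. This is the main theorem of \cite{cms}.

\begin{theo}\label{main}
Let $\{\lambda_j\}$ be a sequence in $\disc$ such that $\mu$ is Carleson with constant $C$, and let $\alpha_j\in\C^m$ be unit vectors. There is $D>0$ such that
\begin{equation}\label{lower}
D\|c\|\le\Big\|\sum_jc_j\,k_j\alpha_j\Big\|\qquad(c\in\ell^2(J))
\end{equation}
if and only if there are $0<\eta<1$ and $D_0>0$ such that, for every $j$, the set $N_j=\{l\in J:\ \rho_{jl}<\eta\}$ has the following properties:
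\begin{enumerate}
\item[(1)] $N_j$ has at most $m$ elements.
\item[(2)] For all scalars $c_l$, $l\in N_j$,
$$D_0^2\sum_{l\in N_j}|c_l|^2\le\Big|\sum_{l\in N_j}c_l\alpha_l\Big|^2 .$$
\end{enumerate}
Given $D$, one can take $\eta=D/(4C)$ and $D_0=D/2$. Given $\eta$ and $D_0$, one can take $D=D_0\,\eta^{C^2/(1-\eta^2)}/(2C)$.
\end{theo}

\begin{proof}[Proof of necessity]
Since the $k_j\alpha_j$ and the $k_j$ are unit vectors, $D\le1\le C$. So $\eta=D/(4C)\le1/4$, and by \eqref{count} the set $N_j$ has at most $C^2/(1-\eta^2)\le2C^2$ elements. For $l\in N_j$ choose $|\omega_l|=1$ with $\la\omega_lk_l,k_j\ra\ge0$. By \eqref{angle},
$$\|\omega_lk_l-k_j\|^2=2-2(1-\rho_{jl}^2)^{\frac12}\le2\rho_{jl}^2\le2\eta^2 .$$
Hence, if $c$ is supported on $N_j$,
\begin{align*}
D\|c\|\le\Big\|\sum_lc_l\omega_l\,k_l\alpha_l\Big\|
&\le\Big\|k_j\sum_lc_l\alpha_l\Big\|+\sqrt2\,\eta\sum_l|c_l|\\
&\le\Big|\sum_lc_l\alpha_l\Big|+2C\eta\|c\| .
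\end{align*}
As $2C\eta=D/2$, this is (2) with $D_0=D/2$. In particular the vectors $\alpha_l\in\C^m$, $l\in N_j$, are linearly independent, which gives (1).
\end{proof}

\subsection{Sums dominated by Poisson kernels}

The next lemma is the only norm estimate needed for sufficiency. It is a dual form of the familiar fact that a Carleson embedding for $H^2$ extends to Poisson integrals.

\begin{lemma}\label{majorant}
Let $\mu$ be Carleson with constant $C$. If $h_j$ are functions in $H^2$ or in $H^2(\C^m)$ such that $|h_j|\le Ms_j|k_j|^2$ on $\partial\disc$, then
$$\Big\|\sum_jc_jh_j\Big\|\le2CM\|c\|$$
for every finitely supported $c$.
\end{lemma}

\begin{proof}
By \eqref{poisson}, $s_j|k_j|^2\le2\re k_j$ on $\partial\disc$. Thus, on $\partial\disc$,
$$\Big|\sum_jc_jh_j\Big|\le2M\re\sum_j|c_j|k_j .$$
Take $L^2$ norms and apply \eqref{upper}.
\end{proof}

We digress to deduce the estimate of \cite{cms} for differences of kernels, with an explicit constant. It is not used in the proof of Theorem~\ref{main}.

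\begin{theo}\label{difference}
If $\mu$ is Carleson with constant $C$ and $\rho(\lambda_j,\lambda_j')\le\eta<1$ for all $j$, then $\{k_{\lambda'_j}-k_{\lambda_j}\}$ is Bessel with bound $3C\eta/(1-\eta)^2$.
\end{theo}

\begin{proof}
Write $\lambda_j'=\varphi_{\lambda_j}(w_j)$, so that $|w_j|\le\eta$. By \eqref{angle},
$$t_j:=\frac{(1-|\lambda_j'|^2)^{\frac12}}{s_j}=\frac{(1-|w_j|^2)^{\frac12}}{|1-\ov\lambda_jw_j|}\in\Big[1-\eta,\ \frac1{1-\eta}\Big].$$
From $K_{\lambda_j'}=K_{\lambda_j}(1-\ov w_j\lambda_j)/(1-\ov w_j\varphi_{\lambda_j})$ and $\varphi_{\lambda_j}-\lambda_j=-zs_j^2K_{\lambda_j}$ we obtain
$$k_{\lambda'_j}-k_j=(t_j-1)k_j+t_js_j(K_{\lambda_j'}-K_{\lambda_j})
=(t_j-1)k_j-\frac{t_j\ov w_jz}{1-\ov w_j\varphi_{\lambda_j}}\,s_jk_j^2 .$$
The first terms on the right have Bessel bound $C\eta/(1-\eta)$ by \eqref{upper}. The second terms satisfy Lemma~\ref{majorant} with $M=\eta/(1-\eta)^2$.
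\end{proof}

\section{Separating one eigenvalue from the others}

Assume that $\mu$ is Carleson with constant $C$ and that condition (2) of Theorem~\ref{main} holds. Fix a finite set $I\subset J$ and an index $j\in I$.

For the points near $\lambda_j$ we use a vector. Let $u_j$ be the component of $\alpha_j$ orthogonal to the span of $\{\alpha_l:\ l\in N_j,\ l\ne j\}$. By (2), $|u_j|\ge D_0$. So $v_j=u_j/|u_j|^2$ satisfies
\begin{equation}\label{near}
|v_j|\le D_0^{-1},\qquad\la v_j,\alpha_j\ra=1,\qquad\la v_j,\alpha_l\ra=0\quad(l\in N_j,\ l\ne j).
\end{equation}

For the remaining points we use the finite Blaschke product
$$B_j=\prod_{l\in I\setminus N_j}\varphi_{\lambda_l},$$
which is $1$ if there are no factors. We bound it at $\lambda_j$ in the standard way (compare \cite[Ch.~VII]{gar}). The logarithm is concave, so $\log x\ge\frac{1-x}{1-\eta^2}\log\eta^2$ for $\eta^2\le x\le1$. Apply this to $x=\rho_{jl}^2$ and add over $l\in I\setminus N_j$. By \eqref{count},
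\begin{equation}\label{far}
|B_j(\lambda_j)|=\prod_{l\in I\setminus N_j}\rho_{jl}\ \ge\ \delta:=\eta^{C^2/(1-\eta^2)} .
\end{equation}

\subsection{The interpolation formula}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
By Proposition~\ref{bessel} it is enough to prove \eqref{lower} when $c$ is supported on a finite set $I$. With $v_j$ and $B_j$ as above, put
\begin{equation}\label{formula}
F=\sum_{j\in I}c_j\,s_jk_j^2\,\frac{B_j}{B_j(\lambda_j)}\,v_j\ \in H^2(\C^m).
\end{equation}
Let $l\in I$. The terms with $j\ne l$ contribute nothing to $\la F(\lambda_l),\alpha_l\ra$, because $\la v_j,\alpha_l\ra=0$ if $l\in N_j$, and $B_j(\lambda_l)=0$ if $l\notin N_j$. Since $k_l(\lambda_l)=1/s_l$, \eqref{repro} gives
$$\la F,k_l\alpha_l\ra=s_l\la F(\lambda_l),\alpha_l\ra=c_l .$$
On the circle $|B_j|=1$. So by \eqref{near} and \eqref{far}, Lemma~\ref{majorant} applies with $M=1/(\delta D_0)$, and $\|F\|\le2C\|c\|/(\delta D_0)$. Therefore
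$$\|c\|^2=\Big\la F,\sum_{l\in I}c_l\,k_l\alpha_l\Big\ra
\le\frac{2C}{\delta D_0}\,\|c\|\,\Big\|\sum_{l\in I}c_l\,k_l\alpha_l\Big\| ,$$
which is \eqref{lower} with $D=\delta D_0/(2C)$.
\end{proof}

We can now return to orbits. A normal operator with a frame of finitely many orbits is diagonalizable, as we saw in Section~\ref{sec2}. So the following statement covers all normal operators.

\begin{theo}\label{frames}
Let $A$ be a bounded diagonal operator on $\ell^2(J)$ with eigenvalues $\{\lambda_j\}$, and let $a^1,\ldots,a^m\in\ell^2(J)$. Then $\{A^na^i:\ n\ge0,\ 1\le i\le m\}$ is a frame if and only if
\begin{itemize}
\item the $\lambda_j$ lie in $\disc$, and the $a^i$ have the form \eqref{size} with unit vectors $\alpha_j\in\C^m$;
\item the measure $\sum_j(1-|\lambda_j|^2)\delta_{\lambda_j}$ is Carleson;
\item conditions {\rm(1)} and {\rm(2)} of Theorem~\ref{main} hold for some $\eta$ and $D_0$.
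\end{itemize}
In that case $(D\inf_jd_j)^2$ and $(C\sup_jd_j)^2$ are frame bounds, where $C$ is a Carleson constant and $D=D_0\,\eta^{C^2/(1-\eta^2)}/(2C)$.
\end{theo}

\begin{proof}
Combine \eqref{size} and \eqref{parseval} with Proposition~\ref{bessel} and Theorem~\ref{main}.
\end{proof}

We close with two comments. First, the proof of Theorem~\ref{main} used the dimension $m$ only to deduce (1) from (2). So, under the Carleson hypothesis, \eqref{lower} is equivalent to (2) for unit vectors $\alpha_j$ in any Hilbert space, with the same constants. Finite dimension does matter for Theorem~\ref{frames}, through Proposition~\ref{bessel}: if the $\alpha_j$ are orthonormal, then so are the $k_j\alpha_j$, whatever the points $\lambda_j$ are.

Second, for $m=1$ the conditions of Theorem~\ref{main} say that $\{\lambda_j\}$ is separated. The argument then reproves the classical fact that a separated sequence with a Carleson measure is interpolating for $H^2$ (see \cite{shsh} and \cite[Ch.~VII]{gar}). For $m>1$, Riesz sequences of vector-valued kernels and exponentials were studied well before dynamical sampling; see Treil's theorem on uniformly minimal systems \cite{treil} and the cluster criteria in \cite{ai} and \cite{jz}. None of these results is needed above.

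\end{document}
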